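\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cw}{\mathrm{cw}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\KC}{$(k,r)$-\textsc{Center}}

\title{Short Proofs of the Tight Clique-width Bounds for $(k,r)$-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\KC\ asks whether a graph can be covered by at most $k$ balls of radius $r$. Katsikarelis, Lampis and Paschos proved that on unweighted graphs of clique-width $\cw$ the optimal running time under the SETH is $O^*((3r+1)^{\cw})$, for every $r\ge1$. We give short, self-contained proofs of both halves of their theorem:
\begin{itemize}
\item The lower bound is a reduction from \textsc{SAT} with one non-trivial gadget, a complete bipartite graph with pendant paths. Its analysis comes down to two inequalities, and each clause is tested only once.
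\item The algorithm writes the number of solutions as a signed count of colorings. This count is computed by a direct recursion on the clique-width expression, with no fast convolution and no transformation of tables.
\end{itemize}
\end{abstract}

\section{Introduction}

An instance of \KC\ consists of a graph $G=(V,E)$ and integers $k,r$. The question is whether $G$ has a \emph{$(k,r)$-center}, that is, a set $K$ of at most $k$ vertices such that every vertex is within distance $r$ of $K$. For $r=1$ this is \textsc{Dominating Set}. Katsikarelis, Lampis and Paschos~\cite{KLP} studied the problem under several structural parameters. Their main theorem determines its complexity with respect to clique-width, and our aim is to give a simpler proof of that theorem at full strength. Their results on other parameters and on approximation are not treated here. We prove the following two statements.

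\begin{itemize}
\item \emph{For every fixed $r\ge1$ and $\epsilon>0$, an $O^*((3r+1-\epsilon)^{\cw})$ algorithm for \KC\ yields an $O^*((2-\delta)^n)$ algorithm for \textsc{SAT}, for some $\delta>0$ and with no bound on the clause length (Theorem~\ref{thm:lb}).}

The reduction of~\cite{KLP} stores information on long pairs of cross-connected paths. It must analyze how the positions of the centers can drift along these paths. It reads the positions with three auxiliary gadgets, each defined separately for odd and even $r$, and it repeats the formula many times to outlast the drift. We replace the long paths by small isolated \emph{junctions}, in which every relevant distance is a sum of three terms. We then use only tuples of states of one fixed potential, so that no drift is possible. Everything else is done with plain paths of length $r$ or $2r$.

\item \emph{Given $G$, $k$, $r$ and a clique-width expression with $\cw$ labels, the $(k,r)$-centers of $G$ can be counted in time $O^*((3r+1)^{\cw})$ (Theorem~\ref{thm:alg}).}

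The algorithm of~\cite{KLP} records which vertices still wait to be satisfied, merges states to reach $3r+1$ per label, and applies a two-stage invertible transformation at every union node. We apply inclusion--exclusion once, before the dynamic program starts, and nothing remains to be satisfied later. A state is then just an interval of at most three integers. A union node multiplies two entries and a rename node copies one.
\end{itemize}

Neither proof relies on any earlier result.

\subparagraph{Related Work:} For treewidth the tight bound is $O^*((2r+1)^{\tw})$, by Borradaile and Le~\cite{BL}. Simplified reductions for pathwidth were given by Lampis~\cite{Lampis}, and extensions by Hartmann and Marx~\cite{HM}. For $r=1$ the $O^*(4^{\cw})$ algorithm is due to Bodlaender et al.~\cite{BLRV}, and Hegerfeld and Kratsch~\cite{HK22} gave a second proof of the lower bound, for a more restrictive parameter, by way of \textsc{Total Dominating Set}. For general $r$ we know of no proof of the clique-width bounds other than that of~\cite{KLP}.

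Several of our ingredients are borrowed. In the lower bound, the grid with a row per group of variables and the use of guards go back to Lokshtanov, Marx and Saurabh~\cite{LMS}, and also appear in~\cite{BL,KLP}. Looking for a triangular pattern of compatible states is a standard method (see e.g.~\cite{HK23}), as is passing through an annotated version of the problem (see e.g.~\cite{HM}). Restricting to tuples of states that do not dominate each other is an idea of Cygan et al.~\cite{CDL}, developed for deletion problems in~\cite{HK22}.

In the algorithm, distance labelings and live labels come from~\cite{KLP}. Writing ``required'' as ``optional minus forbidden'' is familiar from work on domination~\cite{RND,RBR}, and running a whole dynamic program on transformed values is the approach of~\cite{LN,BF}. Our states are common neighborhoods in a target graph, as in the homomorphism algorithm of Ganian et al.~\cite{GHKOS}. What we add is the junction with its potential (Lemmas~\ref{lem:junction} and~\ref{lem:potential}), the interval form of the counting identity (Lemma~\ref{lem:colors}), and the proofs built from them.

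\section{Definitions and Preliminaries}

Graphs are simple, undirected and unweighted, and the length of a path is its number of edges. A vertex \emph{covers} all vertices within distance $r$ of it. We write $[x,y]$ for the set of integers $i$ with $x\le i\le y$, which is empty when $x>y$. The notation $O^*(\cdot)$ hides factors polynomial in the input size.

A \emph{clique-width expression}~\cite{CO} is a rooted tree of operations that builds a vertex-labeled graph. There are four operations:
\begin{enumerate}
\item \emph{Introduce} creates a single vertex with a given label.
\item \emph{Union} takes the disjoint union of two labeled graphs.
\item \emph{Rename} $\rho(a,b)$ gives label $b$ to all vertices of label $a$.
\item \emph{Join} $\eta(a,b)$, for $a\ne b$, adds all missing edges between vertices of label $a$ and vertices of label $b$.
\end{enumerate}
The clique-width $\cw(G)$ is the least number of labels in an expression for $G$. An expression is \emph{linear} if every union adds a single vertex.

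The Strong Exponential Time Hypothesis (SETH)~\cite{IP} implies that, for every $\delta>0$, \textsc{SAT} on $n$ variables cannot be solved in time $O^*((2-\delta)^n)$.

\section{Clique-width}

\subsection{Lower bound based on SETH}

Fix $r\ge1$. We will build a graph $H$ with two disjoint kinds of special vertices, \emph{candidates} and \emph{clients}. Only the clients need to be covered, and the budget will force all centers to be candidates. We first describe the parts, and then the construction.

\subparagraph{Tails:} The following lemma lets us ignore the coverage of non-clients.

\begin{lemma}\label{lem:tails}
Let $H$ be a graph with a set of clients and $N$ other vertices. Form $G$ by attaching to each non-client a new pendant path of length $2r$, its \emph{tail}. Then $G$ has a $(\kappa+N,r)$-center if and only if the clients can be covered in $H$ by at most $\kappa$ vertices.
\end{lemma}

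\begin{proof}
Tails do not change distances within $H$. Given a cover of the clients, add the midpoint of every tail. It covers the whole tail, including the vertex to which the tail is attached.

Conversely, take a $(\kappa+N,r)$-center of $G$. The free end of the tail at $v$ is covered by a center on that tail at distance at least $r$ from $v$. Since $v$ is not a client, this center covers no client. Discard one such center from each tail, and move every remaining center on a tail to the vertex where that tail is attached. At most $\kappa$ vertices of $H$ remain, and they cover all clients.
\end{proof}

\subparagraph{Links:} To \emph{link} a candidate and a client is to connect them by a new path of length $r$. The inner vertices of a link are neither candidates nor clients, and have degree two in $H$. A path from a candidate to a client that uses an edge of a link therefore contains the whole link. If its length is at most $r$, it equals the link. Hence:
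\begin{quote}
$(*)$ A candidate covers a client if and only if they are linked, or they are within distance $r$ in the graph without links.
\end{quote}
To \emph{require} a set $Y$ of candidates is to add a new client whose only connections are links to all vertices of $Y$. By $(*)$, a set of candidates covers this client if and only if it meets $Y$.

\subparagraph{Junction gadget:} The set of \emph{states} is
\[
S=\{(a,b)\in[0,r]^2:\ |a-b|\le1\},\qquad |S|=(r+1)+2r=3r+1.
\]
A junction has a left half and a right half. Each half consists of disjoint paths, called \emph{legs}, possibly of length $0$. One end of a leg is a candidate or a client, and the other end is its \emph{foot}. There is one leg for each of the following vertices:
\begin{center}
\begin{tabular}{l|ll}
 & left half & right half\\\hline
candidates, for $s=(a,b)\in S$ & $x_s$, leg of length $r-a$ & $y_s$, leg of length $r-b$\\
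clients, for $h\in[1,r]$ & $c_h$, leg of length $h-1$ & $c'_h$, leg of length $h-1$
\end{tabular}
\end{center}
Every left foot is adjacent to every right foot. In addition, we link $c_h$ to each $x_{(a,b)}$ with $b\ne h$, and we link $c'_h$ to each $y_{(a,b)}$ with $a\neq h$. The junction will be attached to the rest of $H$ only by links at its candidates.

Informally, in state $(a,b)$ the left half supplies $a$ and asks for $b$, while the right half supplies $b$ and asks for $a$. For states $s=(a,b)$ and $s'=(a',b')$, write $s\to s'$ if
\begin{equation}\label{eq:arrow}
(b\le b'\ \text{ or }\ b<a)\qquad\text{and}\qquad(a'\le a\ \text{ or }\ a'<b').
\end{equation}
Note that $s\to s$ for every state $s$.

\begin{lemma}\label{lem:junction}
Let $K$ be a set of candidates of $H$ whose members in a given junction are exactly $x_s$ and $y_{s'}$. Then $K$ covers all clients of this junction if and only if $s\to s'$.
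\end{lemma}

\begin{proof}
By $(*)$, only $x_s$ and $y_{s'}$ can cover these clients. Let $s=(a,b)$ and $s'=(a',b')$. Every $c_h$ with $h\ne b$ is linked to $x_s$. If $b=0$, the left clients are thus all covered, and the first condition of~\eqref{eq:arrow} holds. If $b\ge1$, there remains $c_b$, which is linked to neither candidate. Without links, its distances to $y_{s'}$ and to $x_s$ are
\[
(b-1)+1+(r-b')\qquad\text{and}\qquad(b-1)+2+(r-a).
\]
These are at most $r$ exactly when $b\le b'$ and when $b<a$, respectively. So the left clients are covered if and only if the first condition of~\eqref{eq:arrow} holds. By symmetry, the right clients are covered if and only if the second one holds.
\end{proof}

\subparagraph{Potential:} Define $\pi:S\to[-r,r]$ by
\[
\pi(a,b)=\begin{cases}-a&\text{if }a>b,\\ 0&\text{if }a=b,\\ b&\text{if }a<b.\end{cases}
\]

\begin{lemma}\label{lem:potential}
If $s\to s'$ and $s\ne s'$, then $\pi(s)<\pi(s')$.
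\end{lemma}

\begin{proof}
Let $s=(a,b)$ and $s'=(a',b')$. If $a\le b$ and $b'\le a'$, then~\eqref{eq:arrow} gives $a\le b\le b'\le a'\le a$, contradicting $s\ne s'$. So $a>b$ or $a'<b'$.

If $a>b$, then $\pi(s)=-a<0$, and we are done unless $a'>b'$. In that case~\eqref{eq:arrow} gives $a'\le a$. As $s=(a,a-1)$ and $s'=(a',a'-1)$ differ, we have $a'<a$, and $\pi(s)<-a'=\pi(s')$.

If $a'<b'$, then $\pi(s')=b'>0$, and we are done unless $a<b$. In that case~\eqref{eq:arrow} gives $b\le b'$. As $s=(b-1,b)$ and $s'=(b'-1,b')$ differ, we have $\pi(s)=b<b'=\pi(s')$.
\end{proof}

\subparagraph{Code:} Fix $0<\epsilon\le1$ and put $\lambda=3r+1-\epsilon$. Choose a constant $p\ge1$ so large that $(3r+1)^p/(2rp+1)\ge4\lambda^p$, and an integer $\gamma$ with
\begin{equation}\label{eq:gamma}
2\lambda^p\le2^\gamma\le4\lambda^p.
\end{equation}
The total potential $\sum_i\pi(w_i)$ of a word $w\in S^p$ takes at most $2rp+1$ values. So there is a set $W\subseteq S^p$ of exactly $2^\gamma$ words that all have the same total potential. By Lemma~\ref{lem:potential},
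\begin{equation}\label{eq:code}
\text{if $w,w'\in W$ and $w_i\to w'_i$ for all $i\in[1,p]$, then $w=w'$.}
\end{equation}
Thus $p$ parallel junctions test two words of $W$ for equality. We fix a bijection between $W$ and $\{0,1\}^\gamma$.

\subparagraph{Global construction:} Let $\phi$ be a CNF formula with $n$ variables and clauses $C_1,\dots,C_m$. After adding fewer than $\gamma$ unused variables, split the variables into $t=\lceil n/\gamma\rceil$ groups $F_1,\dots,F_t$ of size $\gamma$. A word of $W$ can now be read as an assignment to any one group.

The graph $H$ has a \emph{cell} $(\tau,j)$ for each row $\tau\in[1,t]$ and column $j\in[1,m]$. Its candidates are partitioned into \emph{choice sets}. It is built in five steps.
\begin{enumerate}
\item \emph{Words.} Cell $(\tau,j)$ has a choice set $Z_{\tau,j}$, with one candidate $z_w$ for each $w\in W$.
\item \emph{Junctions.} For all $\tau$, all $j<m$ and all $i\in[1,p]$, add a junction $J_{\tau,j,i}$ of \emph{index} $i$. Its left half lies in cell $(\tau,j)$ and its right half in cell $(\tau,j+1)$. The candidates of each half form a choice set.
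\item \emph{Consistency.} For each half lying in a cell $(\tau,j)$, say of index $i$, and for each $s\in S$, require the set formed by that half's candidate for $s$ and all $z_w\in Z_{\tau,j}$ with $w_i\ne s$.
\item \emph{Clauses.} For each $j$, require the set of all $z_w\in Z_{\tau,j}$, over all $\tau$, such that $w$, read as an assignment to $F_\tau$, makes a literal of $C_j$ true. Call the new client $q_j$.
\item \emph{Guards.} Require each choice set twice. The two new clients are its \emph{guards}.
\end{enumerate}
Let $\kappa$ be the number of choice sets. Let $G$ be $H$ with tails attached as in Lemma~\ref{lem:tails}, and let $k=\kappa+N$, where $N$ is the number of non-clients of $H$.

\begin{lemma}\label{lem:fwd}
If $\phi$ is satisfiable, then $G$ has a $(k,r)$-center.
\end{lemma}

\begin{proof}
Let $w^\tau\in W$ be the restriction of a satisfying assignment to $F_\tau$. Select $z_{w^\tau}$ in every cell of row $\tau$, and select the candidate for the state $w^\tau_i$ in both halves of every $J_{\tau,j,i}$. We have taken one vertex from each choice set, so the guards are covered. The clients of the junctions are covered by Lemma~\ref{lem:junction}, since $s\to s$. A consistency client for $s$ is covered by the candidate selected in its half if $s=w^\tau_i$, and by $z_{w^\tau}$ otherwise. Each $q_j$ is covered because $C_j$ has a true literal. Now apply Lemma~\ref{lem:tails}.
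\end{proof}

\begin{lemma}\label{lem:bwd}
If $G$ has a $(k,r)$-center, then $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tails}, some set $K$ of at most $\kappa$ vertices covers all clients in $H$. The ball of radius $r$ around a guard consists of the vertices on its links. So guards of different choice sets have disjoint balls, and the balls of the two guards of a choice set $X$ intersect exactly in $X$. As there are $\kappa$ choice sets, the two guards of $X$ must be covered by the same vertex of $K$. Hence $K$ consists of exactly one candidate from each choice set.

Let $w^{\tau,j}$ be the word selected in $Z_{\tau,j}$. Consider a half of index $i$ in cell $(\tau,j)$. Its consistency client for $s=w^{\tau,j}_i$ is not covered by $z_{w^{\tau,j}}$, so $K$ contains that half's candidate for $w^{\tau,j}_i$. Lemma~\ref{lem:junction} now gives $w^{\tau,j}_i\to w^{\tau,j+1}_i$ for all $\tau$, $i$ and $j<m$. By~\eqref{eq:code}, all cells of row $\tau$ select the same word. Assign this word to $F_\tau$. Since every $q_j$ is covered, every clause has a true literal.
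\end{proof}

\begin{lemma}\label{lem:width}
The graph $G$, together with a linear expression for it with $tp+O(1)$ labels, can be computed in polynomial time. The constant depends only on $r$ and $\epsilon$.
\end{lemma}

\begin{proof}
We count as part of a cell its set $Z_{\tau,j}$, its at most $2p$ halves, its consistency clients and guards, the inner vertices of all links that start at its candidates, and the tails of all these vertices. The cells and the vertices $q_j$ then partition $V(G)$, and a cell has at most $f$ vertices for some constant $f=f(r,p)$. An edge that leaves cell $(\tau,j)$ either goes to $q_j$ or connects two feet of a junction.

We use $f$ working labels, a clause label, a junk label, and a label $\ell_{\tau,i}$ for each $\tau\in[1,t]$ and $i\in[1,p]$. The columns are built in order. When column $j$ begins, $\ell_{\tau,i}$ is carried exactly by the left feet of $J_{\tau,j-1,i}$ (by no vertex if $j=1$), and all other vertices are junk. Introduce $q_j$ with the clause label, and do the following for $\tau=1,\dots,t$:
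\begin{enumerate}
\item Introduce the vertices of cell $(\tau,j)$ with distinct working labels. Use one join for each edge inside the cell and for each edge from the cell to $q_j$.
\item If $j>1$, then for each $i$ join $\ell_{\tau,i}$ to every right foot of $J_{\tau,j-1,i}$, and rename $\ell_{\tau,i}$ to junk.
\item If $j<m$, then for each $i$ rename the left feet of $J_{\tau,j,i}$ to $\ell_{\tau,i}$.
\item Rename all remaining working labels to junk.
\end{enumerate}
Finally rename the clause label to junk. This creates exactly the edges of $G$, with $tp+f+2$ labels.
\end{proof}

\begin{theorem}\label{thm:lb}
Let $r\ge1$ and $\epsilon>0$ be fixed. Suppose that \KC\ has an algorithm with running time $O^*((3r+1-\epsilon)^{\cw})$, even one that must be given a linear expression with $\cw$ labels. Then \textsc{SAT} has an algorithm with running time $O^*((2-\delta)^n)$ for some $\delta>0$.
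\end{theorem}

\begin{proof}
We may assume $\epsilon\le1$. By Lemmas~\ref{lem:fwd} and~\ref{lem:bwd}, running the algorithm on $(G,k)$ decides $\phi$. By Lemma~\ref{lem:width}, this takes time $O^*(\lambda^{tp})$. By~\eqref{eq:gamma},
\[
\lambda^{tp}\le2^{(\gamma-1)\lceil n/\gamma\rceil}=O\bigl(2^{(1-1/\gamma)n}\bigr),
\]
and $\gamma$ depends only on $r$ and $\epsilon$.
\end{proof}

\begin{corollary}
Under the SETH, \textsc{Dominating Set} has no $O^*((4-\epsilon)^{\cw})$ algorithm for any $\epsilon>0$.
\end{corollary}

\subsection{Dynamic programming algorithm}

Here $r\ge1$ is part of the input and $n=|V|$. We may assume $r\le n$, since all finite distances are less than $n$. We will compute the polynomial
\[
P_G(z)=\sum_{K\subseteq V:\ K\text{ covers }V}z^{|K|},
\]
whose coefficients count the solutions of each size.

\subparagraph{Signed colorings:} We use $2r+1$ \emph{colors}. Each color is a subset of $[0,r+1]$ and has a weight:
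\[
\{0,1\}\text{ has weight }z;\qquad\{i\}\text{ has weight }1\text{ and }\{i,i+1\}\text{ has weight }-1,\text{ for }i\in[1,r].
\]
Two sets of integers $A,B$ are \emph{close} if $|\alpha-\beta|\le1$ for all $\alpha\in A$ and $\beta\in B$. A coloring $c$ of the vertices is \emph{valid} if adjacent vertices have close colors. Its weight is the product, over all vertices $v$, of the weight of $c(v)$.

\begin{lemma}\label{lem:colors}
The total weight of the valid colorings of $G$ is $P_G(z)$.
\end{lemma}

\begin{proof}
Group the colorings by the function $f:V\to[0,r]$ given by $f(v)=\min c(v)$. A coloring is valid if and only if every vertex $u$ satisfies
\[
\max c(u)\le f(v)+1\quad\text{for all neighbors $v$ of $u$.}
\]
For fixed $f$ these conditions constrain each $c(u)$ separately. So the valid colorings in the group of $f$ have a total weight that is a product, with one factor per vertex.

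If $f(u)\ge f(v)+2$ for some edge $uv$, the factor of $u$ is $0$. Suppose instead that $f$ changes by at most $1$ along every edge. If $f(u)=0$, the factor of $u$ is $z$. If $f(u)=i\ge1$, then $\{i\}$ is allowed, and $\{i,i+1\}$ is allowed exactly when no neighbor of $u$ has a smaller value. The factor of $u$ is therefore $1$ if $u$ has a neighbor of smaller value, and $1-1=0$ otherwise.

Put $K=f^{-1}(0)$. We have shown that the group of $f$ contributes $z^{|K|}$ if $f$ changes by at most $1$ along every edge and every vertex outside $K$ has a neighbor of smaller value, and that it contributes $0$ otherwise. The first property gives $f(v)\le d(v,K)$ and the second gives $d(v,K)\le f(v)$, where $d$ is the distance in $G$. Conversely, if $K$ covers $V$, then $d(\cdot,K)$ maps $V$ to $[0,r]$ and has both properties. So each covering set $K$ contributes $z^{|K|}$ exactly once.
\end{proof}

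\subparagraph{Table description:} For a node $\nu$ of the expression, let $G_\nu$ be the labeled graph built at $\nu$, and let $L_\nu$ be the set of labels that occur in $G_\nu$. We delete every join that involves an absent label and every renaming of an absent label, as these have no effect.

Let $I=(I_l)_{l\in L_\nu}$ be a tuple of subintervals of $[0,r+1]$. Define $D_\nu[I]$ as the total weight of the valid colorings of $G_\nu$ in which every vertex of label $l$ has a color contained in $I_l$. By Lemma~\ref{lem:colors}, $P_G(z)$ is the entry of the root in which all intervals equal $[0,r+1]$. The entries satisfy the four recurrences below, where $\mu$, or $\mu_1$ and $\mu_2$, are the children of $\nu$.

\subparagraph{Introduce node:} If the new vertex has label $l$, then $D_\nu[I]$ is the sum of the weights of the colors contained in $I_l$.

\subparagraph{Union node:} The two sides are colored independently, so
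\[
D_\nu[I]=D_{\mu_1}[I|_{L_{\mu_1}}]\cdot D_{\mu_2}[I|_{L_{\mu_2}}].
\]

\subparagraph{Rename node:} For $\rho(a,b)$ we have $D_\nu[I]=D_\mu[I']$, where $I'_a=I_b$ and $I'_l=I_l$ for all other $l\in L_\mu$.

\subparagraph{Join node:} Consider $\eta(a,b)$. For a coloring, let $A$ and $B$ be the unions of the colors used on labels $a$ and $b$. Both sets are non-empty. The coloring is valid for $G_\nu$ if and only if it is valid for $G_\mu$ and $A,B$ are close. With $x=\min A$ and $y=\max A$, closeness means $B\subseteq[y-1,x+1]$, which forces $y\le x+2$.

We split the colorings according to $(x,y)$. Writing $\mathbf 1(\cdot)$ for the indicator of a statement, every non-empty $A$ satisfies
\[
\mathbf 1(\min A=x,\ \max A=y)=\sum_{i,j\in\{0,1\}}(-1)^{i+j}\,\mathbf 1\bigl(A\subseteq[x+i,y-j]\bigr).
\]
Hence, displaying only the coordinates $a$ and $b$ (the others do not change),
\begin{equation}\label{eq:join}
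D_\nu[I_a,I_b]=\sum_{\substack{x,y\in I_a\\ x\le y\le x+2}}\ \sum_{i,j\in\{0,1\}}(-1)^{i+j}\,D_\mu\bigl[\,[x+i,y-j],\ I_b\cap[y-1,x+1]\,\bigr].
\end{equation}

\begin{theorem}\label{thm:alg}
Given a graph $G$, integers $k,r\ge1$, and an expression for $G$ with $\cw$ labels, the number of $(k,r)$-centers of $G$ can be computed in time $O^*((3r+1)^{\cw})$.
\end{theorem}

\begin{proof}
Evaluate the root entry recursively by the four recurrences, storing each entry once it is computed. If some $I_l$ contains no color, return $0$ immediately; this is correct because label $l$ occurs in $G_\nu$. The result is $P_G(z)$, and the answer is the sum of its coefficients of degree at most $k$. It remains to count the entries that are evaluated.

Call a label $l\in L_\nu$ \emph{live} at $\nu$ if its vertices take part in a join at a proper ancestor of $\nu$. This depends only on $\nu$ and $l$. We claim that in every call $D_\nu[I]$, the interval $I_l$ has at most three elements if $l$ is live, and equals $[0,r+1]$ otherwise. This holds at the root, where no label is live. At union and rename nodes, each label of a child inherits its interval and its liveness from the label that its vertices carry at the parent. At a join $\eta(a,b)$, the labels $a$ and $b$ are live at the child, and~\eqref{eq:join} gives each of them an interval of at most three elements. The other labels are unaffected. The claim follows by induction from the root.

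The subintervals of $[0,r+1]$ that have at most three elements and contain a color are
\[
\{i\}\quad(1\le i\le r),\qquad\{i,i+1\}\quad(0\le i\le r),\qquad\{i-1,i,i+1\}\quad(1\le i\le r).
\]
There are $r+(r+1)+r=3r+1$ of them. So at most $(3r+1)^{\cw}$ entries are evaluated at each node, apart from calls that return $0$ immediately. Each entry takes $O(r)$ calls and arithmetic operations. The entries are polynomials of degree at most $n$ whose integer coefficients have absolute value at most $(2r+1)^n$, so each operation takes polynomial time.
\end{proof}

\section{Conclusion}

We have reproved the theorem of~\cite{KLP} that $3r+1$ is the optimal base for \KC\ parameterized by clique-width under the SETH. The constant has an elementary meaning on each side:
\begin{itemize}
\item In the lower bound it counts the pairs in $[0,r]^2$ whose entries differ by at most one. One join can transmit such a pair, and the pair cannot change without raising its potential.
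\item In the algorithm it counts the intervals of at most three integers that contain a color. One join confines the colors on each of its sides to such an interval.
\end{itemize}
It would be interesting to know whether junctions and signed colorings also give short proofs of tight clique-width bounds for other distance problems, such as connected $r$-domination.

\end{document}
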